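\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{The limits of interpolation for list decoding\\ linear rank-metric codes}
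\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random codes of square matrices with rate $R$ are list decodable in the rank metric up to relative radius $1-\sqrt R$, but no efficient list decoder is known to go beyond the unique decoding radius $(1-R)/2$. For rectangular matrices, the standard way of going beyond it is linear interpolation. In this work, we show that no choice of linear code makes that method work for square matrices. We define a class of interpolation decoders that may use arbitrary sets of multipliers on either side, any number of adaptive rounds, and a subexponential exhaustive search. For all linear codes over all finite fields, we prove that: 1) The best radius of such decoders on square matrices is exactly $(1-R)/2$. 2) On $m\times n$ matrices with $m/n=s\geq1$, their best radius at positive rate is exactly $\max_{j\ge1}\min\{s,j\}/(j+1)$. 3) For a fixed radius $\rho<1/2$, rate $1-\rho-\varepsilon$ requires $s=\Omega(\varepsilon^{-2})$ when the search comes last, which matches the codes of Guruswami, Wang and Xing, and it requires $s=\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ in general. We deduce a bound for universal secure list-decodable coset coding schemes. Finally, we show that half the minimum distance is also the limit of linear key equations for random errors, for every square code close to the Singleton bound. These results concern the stated classes of decoders. Whether some other efficient algorithm exists for square matrices remains open.
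\end{abstract}

\section{Introduction}

Rank-metric codes \cite{delsarte,gabidulin} protect a linearly coded network against errors and wire-tapping without knowledge of the network code \cite{silva-universal}. A codeword is an $m\times n$ matrix formed by $n$ packets of length $m$, and $e$ corrupted links add to it a matrix of rank at most $e$. Write $\rho=e/n$, and assume that $s=m/n\ge1$. Unique decoding is then possible up to rate $1-2\rho$. With lists of polynomial size, the best asymptotic rate is
\begin{equation}\label{eq capacity}
(1-\rho)(1-\rho/s),
\end{equation}
and random linear codes approach it \cite{ding,guruswami-resch}.

The efficient list decoders in \cite{gx,gwx,xing-yuan} share one idea. By solving a linear system, they find a matrix $Q$ that annihilates the error. They know that it does because $Q$ maps the code to a code of minimum distance larger than $e$. They then solve $QX=QY$, where $Y$ is the received matrix. Mart\'inez-Pe\~nas and Matsumoto \cite{mpm} added universal security to the codes in \cite{gwx}, using the same decoder. In these works, the packets are several times longer than their number. Here we show that this restriction belongs to the decoding method, whatever linear code is used.

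\subsection{Notation}

Codes are $\F_q$-linear subspaces $\cC\subseteq\F_q^{m\times n}$, with rate $\dim(\cC)/(mn)$ and minimum rank distance $d_R(\cC)$. We set $d_R(\{0\})=\infty$. The column and row spaces of a matrix $X$ are denoted by $\Col(X)$ and $\Row(X)$. For subspaces $\cU\subseteq\F_q^m$ and $\cL\subseteq\F_q^n$, we write
$$\cC(\cU,\cL)=\{X\in\cC\mid \Col(X)\subseteq\cU,\ \Row(X)\subseteq\cL\}.$$
These are two-sided versions of the subcodes that define generalized matrix weights in \cite{mpm}. The dimensions of $\cU,\cU',\cL,\cL'$ are always denoted by $u,u',w,w'$, respectively. We put $x^+=\max\{x,0\}$.

We use the Singleton bound \cite{delsarte} in the following form, which holds for all $a$ and $b$ and follows by deleting $i$ columns. If $\cD$ is a linear space of $a\times b$ matrices, then
\begin{equation}\label{eq singleton}
d_R(\cD)>i\quad\Longrightarrow\quad\dim(\cD)\le a(b-i)^+ .
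\end{equation}
The same holds with $a$ and $b$ interchanged.

\subsection{Our motivations}

Our first motivation is the packet length. A main goal of \cite{mpm} is to obtain optimal schemes for every packet length, yet its list-decodable schemes need $m$ to be a large multiple of $n$. Our second motivation is to locate the obstacle. Since \cite{gx}, progress has come from new codes, obtained by taking subcodes, folding or compressing. It is natural to ask whether a still better code would be enough.

\subsection{Related works and considered open problems}

We consider the following four problems.

1) No explicit family of square codes of positive rate is known to be list decodable beyond $(1-R)/2$. This is stated as an open question in \cite[Subsection 1.2]{gxyz}. Large lists are known for particular codes, mainly Gabidulin codes \cite{wachter-zeh,raviv}. By \eqref{eq capacity}, arguments based on list size cannot apply to all codes.

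2) Xing and Yuan \cite{xing-yuan} went beyond unique decoding for $s=2$ and asked how close to $1$ the ratio can be. Liu, Xing and Yuan \cite{lxy} reached ratios down to $s=3/2$.

3) To attain rate $1-\rho-\varepsilon$, the codes in \cite{gx,gwx,xing-yuan} use $s=\Theta(\varepsilon^{-2})$, while $s=\Theta(\varepsilon^{-1})$ suffices by \eqref{eq capacity}. Attaining the latter ratio with an efficient decoder is posed as an open problem in \cite[Subsection 1.1]{xing-yuan}.

4) It is conjectured in \cite[Section IX]{mpm} that a scheme that is secure against $t$ wire-tapped links and list decodes $e$ errors carries at most about $n-t-e$ packets.

The closest earlier attempt to separate a rank-metric decoder from a particular code is the theory of rank error-correcting pairs \cite{recp}, which gives sufficient conditions for unique decoding. We instead obtain necessary conditions for list decoding. Our main tool is inspired by the stopping sets of iterative erasure decoding \cite{stopping}.

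\subsection{Our contributions and main results}

In Definition \ref{def decoder}, we introduce interpolation decoders and their cost, which is the number of symbols of $\F_q$ left to exhaustive search. Fix real numbers $s\ge1$ and $0<\rho<1$. We denote by $R^*(s,\rho)$ the supremum of the limiting rates of sequences of linear codes, with $n\to\infty$, $m/n\to s$ and $e/n\to\rho$, that have interpolation decoders for $e$ errors of cost $o(n^2)$. We define $R_0^*(s,\rho)\le R^*(s,\rho)$ in the same way for guess-free decoders, in which all the searching is done at the end. The upper bounds below allow $q$ to vary with $n$, and the lower bounds hold for every fixed $q$.

1) We prove that $R^*(1,\rho)=(1-2\rho)^+$ (Theorem \ref{th square}). Thus, on square matrices, no linear code with an interpolation list decoder improves on the unique decoding of Gabidulin codes. The same theorem gives the conjecture in Problem 4, in a stronger form, for these decoders when $2e\le\min\{m,n-t\}$ (Corollary \ref{cor secure}).

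2) For every $s$, we find the largest radius attainable at positive rate (Theorem \ref{th radius}). It exceeds $1/2$ if, and only if, $s>3/2$.

3) We prove that the ratio $\Theta(\varepsilon^{-2})$ is optimal for guess-free decoders, and that no interpolation decoder attains $\Theta(\varepsilon^{-1})$ (Theorem \ref{th ratio}).

4) We prove a bound of half the minimum distance for linear key equations that only have to work for random errors, for all square codes near the Singleton bound (Theorem \ref{th random}).

We do not settle the four problems for unrestricted algorithms. Remark \ref{rem scope} lists what our definition leaves out.

\subsection{Organization of the paper}

Section II defines the decoders. Section III derives from any such decoder a property of the code alone, on which Sections IV, V and VI rely. These three sections prove Theorems \ref{th square}, \ref{th radius} and \ref{th ratio}, respectively. Section VII treats random errors, using a coupling lemma proven in the Appendix.

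\section{Interpolation decoders}

In this section, we define closed subspaces and interpolation decoders, and we check that the decoder in \cite{gx} is an example. The number of errors $e\geq 1$ is fixed throughout.

\subsection{Closed subspaces}

Given $\cU'\subseteq\F_q^m$, choose a matrix $Q$ with kernel $\cU'$, and write $X/\cU'=QX$ and $\cD/\cU'=Q\cD$. The choice of $Q$ does not affect ranks, since
$$\Rk(X/\cU')=\dim(\Col(X)+\cU')-\dim(\cU').$$
This number does not increase when $\cU'$ grows.

\begin{definition}[\textbf{Closed subspaces}]
A subspace $\cU'\subseteq\F_q^m$ is closed for a code $\cD$ if $d_R(\cD/\cU')>e$. Equivalently, every $X\in\cD$ with $\Rk(X/\cU')\le e$ satisfies $\Col(X)\subseteq\cU'$. Closed subspaces of $\F_q^n$ are defined in the same way using row spaces.
\end{definition}

A subspace that is closed for $\cD$ is closed for all its subcodes. By the second description, intersections of closed subspaces are closed. Hence every subspace $\cA$ lies in a smallest closed subspace $\cl_\cD(\cA)$, which we call its closure. The closure of a set of vectors is the closure of their span.

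If $\cD=\cD(\cU,\cL)$, then $\cU$ and $\cL$ are closed for $\cD$. If moreover $\cU'\subseteq\cU$, we may regard $\cD/\cU'$ as a space of $(u-u')\times w$ matrices, and
\begin{equation}\label{eq exact}
\dim(\cD)=\dim(\cD(\cU',\cL))+\dim(\cD/\cU').
\end{equation}

The next lemma, which also holds for row spaces, is how we will build large closures from few vectors.

\begin{lemma}\label{lem grow}
Let $\cU'=\cl_\cD(\cA)$, and let $X\in\cD$ satisfy $d=\Rk(X/\cU')>0$. Then $d>e$, and we may add $d-e$ vectors of $\Col(X)$ to $\cA$ so that the new closure contains $\cU'+\Col(X)$, which has dimension $u'+d$.
\end{lemma}
\begin{proof}
We have $d>e$ because $\cU'$ is closed. Add $d-e$ vectors of $\Col(X)$ that are independent modulo $\cU'$. Then $X$ has rank at most $e$ modulo the new closure, which therefore contains $\Col(X)$.
\end{proof}

\subsection{The decoding model}

\begin{definition}[\textbf{Interpolation decoders}]\label{def decoder}
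An interpolation decoder for $e$ errors for a code $\cC$ receives $Y\in\F_q^{m\times n}$ and keeps an affine space of candidates $\cS\subseteq\cC$, initially $\cS=\cC$. It performs finitely many steps of the following three kinds.
\begin{enumerate}
\item \emph{Left interpolation.} It takes any set $\cQ$ of matrices whose kernels are closed for the linear code $\cS-\cS$. With $\cQ_Y=\{Q\in\cQ\mid QY\in Q\cS\}$, it replaces $\cS$ by
$$\{X\in\cS\mid QX=QY\text{ for all }Q\in\cQ_Y\}.$$
The outcome of the step is the subspace $\bigcap_{Q\in\cQ_Y}\ker(Q)$ of $\F_q^m$.
\item \emph{Right interpolation.} This is the same step with multiplication on the right.
\item \emph{Guess.} It takes a linear form $\varphi$ on $\cC$ and opens one branch for each $c\in\F_q$, in which $\cS$ is replaced by $\cS\cap\varphi^{-1}(c)$. The outcome is $c$.
\end{enumerate}
Branches with empty $\cS$ are dropped. The choice of the next step, or the decision to stop, is an arbitrary function of the previous outcomes. The decoder is guess-free if it never performs the third step.

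The decoder has cost at most $\kappa$ if, whenever $X\in\cC$ and $\Rk(Y-X)\le e$, the number of guesses plus the final dimension of $\cS$ is at most $\kappa$ on the branch whose guesses agree with $X$.
\end{definition}

Such a decoder never loses a codeword within distance $e$ of $Y$. Indeed, let $X\in\cS$ and $\Rk(Y-X)\le e$. If $QY=QX'$ with $X'\in\cS$, then $Q(X'-X)=Q(Y-X)$ has rank at most $e$, and so it is zero. Hence
\begin{equation}\label{eq QY}
\cQ_Y=\{Q\in\cQ\mid\Col(Y-X)\subseteq\ker(Q)\}.
\end{equation}
The list is therefore found among at most $q^\kappa$ candidates. We charge nothing for computing $\cQ_Y$, and $\cQ$ need not be a vector space. Note also that a decoder for $e$ errors is a decoder for any smaller number of errors, with no larger cost.

\subsection{The basic example}

Assume that $n$ divides $m$, and identify the columns of a matrix with elements of $\F_{q^m}$. Let $\cG$ be the Gabidulin code obtained by evaluating the $q$-linearized polynomials over $\F_{q^m}$ of $q$-degree less than $k\le n-e$ on a basis of $\F_{q^n}$. For $1\le j\le m/n$, let $\cQ_j$ consist of the $\F_q$-linear maps
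$$Q(y)=\sum_{i=0}^{j-1}A_i\big(y^{q^{ni}}\big),\qquad y\in\F_{q^m},$$
where the $A_i$ are linearized polynomials of $q$-degree at most $n-k-e$. The following lemma is due to Guruswami and Xing. We include its short proof.

\begin{lemma}[\textbf{\cite{gx}}]\label{lem gx}
The kernel of every $Q\in\cQ_j$ is closed for $\cG$. If $j(n-k-e+1)>e$, then every subspace of $\F_q^m$ of dimension at most $e$ is annihilated by some $Q\in\cQ_j$ such that $\dim\{X\in\cG\mid QX=0\}\le kn(j-1)$.
\end{lemma}
\begin{proof}
Let $X$ be the evaluation of $F$, and let $F^{(i)}$ be obtained by raising the coefficients of $F$ to the power $q^{ni}$. Then $QX$ is the evaluation of $\sum_iA_i\circ F^{(i)}$, whose $q$-degree is less than $n-e$. So either this polynomial is zero or $\Rk(QX)>e$.

Annihilating the given subspace imposes at most $e$ linear conditions over $\F_{q^m}$ on $j(n-k-e+1)$ coefficients. Take a nonzero solution. Let $D$ be the largest $q$-degree of the $A_i$, and let $a_i$ be the coefficient of $A_i$ in $q$-degree $D$. If $QX=0$ and $F\neq0$ has leading coefficient $c$, then $c^{q^D}$ is a root of the nonzero polynomial $\sum_ia_iz^{q^{ni}}$. Thus $c$ lies in a fixed $\F_q$-space of dimension at most $n(j-1)$. Since $F$ has $k$ possible $q$-degrees, the bound follows.
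\end{proof}

For $j=1$ and $k=n-2e$, one left interpolation with $\cQ_1$ has cost $0$. This is Welch--Berlekamp decoding of Gabidulin codes \cite{loidreau}. The decoder in \cite{gwx} is one left interpolation with $\cQ_j$ on a linear subcode of $\cG$, and it has constant cost. The decoder in \cite[Section 3]{xing-yuan} is also a single left interpolation. These works use one element of $\cQ_Y$, and using all of them can only lower the cost.

\begin{remark}\label{rem scope}
Definition \ref{def decoder} does not cover nonlinear codes, steps that are valid only for some errors, steps that deduce two-sided equations $QXP=QYP$, or steps chosen from features of $Y$ other than the previous outcomes. Theorems \ref{th square}, \ref{th radius} and \ref{th ratio} make no claim about such decoders.
\end{remark}

\section{From decoders to a property of the code}

In this section, we show that a decoder cannot discard any part of $\cU$ or $\cL$ when these are the closures of the two supports of an error. The subcode $\cD$ below accounts for the guesses. It is fixed before the error is chosen, which is what allows us to handle adaptive decoders.

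\begin{proposition}\label{prop key}
Let $\cC$ have an interpolation decoder for $e$ errors of cost at most $\kappa$. There is a subcode $\cC^*\subseteq\cC$ of codimension at most $\kappa$, with $d_R(\cC^*)>e$, that has the following property.

For every pair $(\cU,\cL)$, there is a subcode $\cD\subseteq\cC^*(\cU,\cL)$ of codimension at most $\kappa$ such that, if each of $\cU$ and $\cL$ is the closure for $\cD$ of at most $e$ vectors, then
$$\dim(\cC^*(\cU,\cL))\le\kappa .$$
If the decoder is guess-free, then we may take $\cD=\cC^*(\cU,\cL)$.
\end{proposition}
\begin{proof}
For a matrix $E$ of rank at most $e$, let the \emph{run of $E$} be the branch on input $Y=E$ in which all guesses have outcome $0$. This is the branch of the zero codeword, so the cost bound applies to it. By \eqref{eq QY}, $\cS$ stays linear along the run, and a left interpolation keeps exactly the matrices of $\cS$ whose column space lies in its outcome. The same holds on the right.

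First consider the run of $E=0$. Let $\cC_0\subseteq\cC$ be the common kernel of its guessed forms, and let $\cS_0\subseteq\cC_0$ be its final space. Every matrix in $\cC_0$ of rank at most $e$ is within distance $e$ of $Y=0$, and hence lies in $\cS_0$. So any complement $\cC^*$ of $\cS_0$ in $\cC_0$ satisfies $d_R(\cC^*)>e$ and has codimension at most $\kappa$ in $\cC$.

Now fix $(\cU,\cL)$. Call a step of a run \emph{regular} if it is a guess, or a left interpolation with outcome
$$\bigcap\{\ker(Q)\mid Q\in\cQ,\ \cU\subseteq\ker(Q)\},$$
or a right interpolation with the analogous outcome for $\cL$. Each step is determined by the previous outcomes, and the outcome of a regular step is determined by the step. Therefore the initial segments of runs that consist of regular steps are all prefixes of one another. There are finitely many runs, so there is a longest such segment $\Pi$. Let it contain $\gamma\le\kappa$ guesses, and let $\cD$ be the common kernel of their forms in $\cC^*(\cU,\cL)$. Then $\cD\subseteq\cS$ at every point of $\Pi$, including its end.

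Assume that $\cU=\cl_\cD(\cA)$ and $\cL=\cl_\cD(\cB)$, where $\cA$ and $\cB$ have dimension at most $e$. If $\min\{u,w\}\le e$, then $\cC^*(\cU,\cL)=\{0\}$ and we are done. Otherwise, enlarge $\cA$ inside $\cU$ and $\cB$ inside $\cL$ to dimension exactly $e$, and take $E$ with $\Col(E)=\cA$ and $\Row(E)=\cB$.

We claim that every step in the run of $E$ is regular. Suppose that the steps so far are regular, so that they form a prefix of $\Pi$ and $\cD\subseteq\cS$. If the next step is a left interpolation, then each $\ker(Q)$ is closed for $\cS$, and hence for $\cD$. So $\ker(Q)$ contains $\cA$ if, and only if, it contains $\cl_\cD(\cA)=\cU$. By \eqref{eq QY}, the step is regular. Right interpolations are symmetric, and guesses are regular by definition. This proves the claim.

The run of $E$ is thus a prefix of $\Pi$ after which the decoder stops, so it equals $\Pi$. Its final space $\cS$ contains $\cD$, and we conclude that $\dim(\cC^*(\cU,\cL))\le\gamma+\dim(\cS)\le\kappa$.
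\end{proof}

In the next three sections, $\cC^*$ is the subcode given by this proposition, and
$$\delta=\lfloor\sqrt\kappa\rfloor+1,\quad\text{so that}\quad\kappa/\delta<\delta .$$
Observe that $\delta=o(n)$ when $\kappa=o(n^2)$.

\section{Square matrices and universal secure schemes}

In this section, we prove our main result and then apply it to coset coding schemes.

\subsection{The bound on the dimension}

\begin{theorem}[\textbf{Half the Singleton bound}]\label{th square}
Let $\cC\subseteq\F_q^{m\times n}$ have an interpolation decoder for $e$ errors of cost at most $\kappa$. For all $\cU$ and $\cL$ with $u,w\ge2e$, it holds that
\begin{equation}\label{eq main}
\dim(\cC(\cU,\cL))\le uw-(e-\delta)(u+w)+2\kappa .
\end{equation}
Consequently, $R^*(s,\rho)\le1-\rho-\rho/s$ for $\rho\le1/2$, and
$$R^*(1,\rho)=R_0^*(1,\rho)=(1-2\rho)^+ .$$
\end{theorem}
\begin{proof}
Put $e'=e-\delta$. We may assume that $e'>0$, since \eqref{eq main} is trivial otherwise. Among all pairs with $u,w\ge2e'$, choose $(\cU,\cL)$ maximizing
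$$f(\cU,\cL)=\dim(\cC^*(\cU,\cL))-uw+e'(u+w).$$
Since $\cC^*$ has codimension at most $\kappa$, the bound \eqref{eq main} follows if this maximum is at most $\kappa$. Suppose that it is larger, and let $\cD$ be given by Proposition \ref{prop key} for the maximizing pair. We have
$$uw-e'(u+w)\ge\max\{u,w\}(\min\{u,w\}-2e')\ge0 .$$
Hence $\dim(\cC^*(\cU,\cL))>\kappa$, and $\dim(\cD)>\max\{u,w\}(\min\{u,w\}-2e')$. By \eqref{eq singleton}, $\cD$ contains a nonzero matrix $X$ of rank $d\le2e'$. As $d_R(\cD)>e$, we have $d>e$, and in particular $w>e$.

Take $d-e$ independent vectors of $\Col(X)$, together with $2e'-d$ vectors of $\cU$ that are independent modulo $\Col(X)$. These are $2e'-e=e-2\delta$ vectors. Their closure $\cU'\subseteq\cU$ for $\cD$ contains $\Col(X)$, so $u'\ge2e'$. Thus $(\cU',\cL)$ is one of the pairs over which we maximized.

Let $\Delta=u-u'$. Since $\cU'$ is closed, \eqref{eq singleton} gives $\dim(\cD/\cU')\le\Delta(w-e)$. By \eqref{eq exact},
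$$\dim(\cC^*(\cU',\cL))\ge\dim(\cC^*(\cU,\cL))-\kappa-\Delta(w-e),$$
and therefore
$$f(\cU',\cL)\ge f(\cU,\cL)-\kappa-\Delta(w-e)+\Delta(w-e')=f(\cU,\cL)-\kappa+\Delta\delta .$$
Maximality gives $\Delta\le\kappa/\delta<\delta$. Adding $\Delta$ more vectors, we see that $\cU$ is the closure of at most $e$ vectors. The same argument applies to $\cL$. Proposition \ref{prop key} now gives $\dim(\cC^*(\cU,\cL))\le\kappa$, which is a contradiction. This proves \eqref{eq main}.

For the asymptotic upper bounds, apply \eqref{eq main} to $(\F_q^m,\F_q^n)$, after replacing $e$ by $\lfloor\min\{m,n\}/2\rfloor$ if it is larger than this number. For $m=n$, the rate $1-2\rho$ is attained at cost $0$ by Lemma \ref{lem gx} with $j=1$ and $k=n-2e$.
\end{proof}

The bound is quantitative. For $m=n\ge2e$, a rate of $1-2\rho+\varepsilon$ forces $2\delta n+2\kappa\ge\varepsilon n^2$. So any fixed gain over unique decoding leaves a constant fraction of the $n^2$ symbols to exhaustive search.

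\subsection{Application to coset coding schemes}

A nested pair $\cC_2\subsetneqq\cC_1\subseteq\F_q^{m\times n}$ encodes $\ell=\dim(\cC_1/\cC_2)$ symbols as a random element of a coset of $\cC_2$. By \cite[Theorem 1]{mpm}, it is universally secure against $t$ wire-tapped links if, and only if, every matrix in $\cC_2^\perp\setminus\cC_1^\perp$ has rank larger than $t$, where duals are taken for the trace product. The receiver only needs the coset. We therefore define the \emph{relative cost} of a decoder for $\cC_1$ as in Definition \ref{def decoder}, but with the final dimension of $\cS$ counted modulo $\cC_2$. The decoder in \cite[Theorem 3]{mpm} has constant relative cost.

\begin{corollary}\label{cor secure}
Assume that the pair is universally secure against $t$ links, and that $\cC_1$ has an interpolation decoder for $e$ errors of relative cost at most $\kappa$. If $2e\le\min\{m,n-t\}$, then
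$$\ell\le m(n-t-e)-e(n-t)+\delta(m+n-t)+2\kappa .$$
\end{corollary}
\begin{proof}
Let $\cV$ be the space of matrices whose last $t$ columns are zero. Matrices in $\cV^\perp$ have rank at most $t$, so $\cC_2^\perp\cap\cV^\perp=\cC_1^\perp\cap\cV^\perp$. Taking duals, $\cC_2+\cV=\cC_1+\cV$. Hence $\cC_1=\cC_2\oplus\cW$ for some $\cW\subseteq\cV$.

Perform the steps of the decoder starting from $\cW$ instead of $\cC_1$. By \eqref{eq QY}, the outcomes are unchanged on the branch of any $X\in\cW$ with $\Rk(Y-X)\le e$. The final space becomes $\cS\cap\cW$, which maps injectively modulo $\cC_2$. Thus $\cW$ has a decoder of cost at most $\kappa$, and we apply \eqref{eq main} to it with $u=m$ and $w=n-t$.
\end{proof}

The first term is the bound conjectured in \cite{mpm}, written in symbols. The second term shows that interpolation decoders stay below it.

\section{The largest radius at positive rate}

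In this section, we determine, for each shape, how many errors an interpolation decoder can correct with a code of positive rate.

\begin{theorem}[\textbf{Largest radius}]\label{th radius}
For $s\ge1$, let
$$\rho_0(s)=\max_{j=1,2,\ldots}\frac{\min\{s,j\}}{j+1}.$$
Then $R^*(s,\rho)=0$ if $\rho>\rho_0(s)$, and $R_0^*(s,\rho)>0$ if $\rho<\rho_0(s)$. In particular, $\rho_0(s)=1/2$ exactly when $s\le3/2$.
\end{theorem}
\begin{proof}
Let $\rho>\rho_0(s)$ and $\kappa=o(n^2)$. For large $n$, we have $\delta\le e$ and $\min\{m,jn\}/(j+1)\le e-\delta$ for all $j\ge1$. Hence
\begin{equation}\label{eq seeds}
\min\{m,jn\}-je\le e-\delta\qquad\text{for all }j\ge0 .
\end{equation}
Choose $(\cU,\cL)$ maximizing $\dim(\cC^*(\cU,\cL))-\delta(u+w)$ among all pairs, and let $\cD$ be given by Proposition \ref{prop key}.

Start from the closed subspace $\{0\}$, and apply Lemma \ref{lem grow} until the closure $\cU'$ contains the column spaces of all matrices in $\cD$. Suppose that this takes $j$ steps, with ranks $d_1,\ldots,d_j$. Then $d_i\le n$ and $\sum_id_i\le m$. By \eqref{eq seeds}, the number of vectors used is $\sum_i(d_i-e)\le e-\delta$. Since $\cD\subseteq\cC^*(\cU',\cL)$, maximality gives $\delta(u-u')\le\kappa$, so $u-u'<\delta$. Thus $\cU$ is the closure of at most $e$ vectors. So is $\cL$, because for row spaces $\sum_id_i\le n$, while $n-e\le e-\delta$ for large $n$ as $\rho>1/2$.

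Proposition \ref{prop key} gives $\dim(\cC^*(\cU,\cL))\le\kappa$. Comparing with the pair $(\F_q^m,\F_q^n)$, we obtain $\dim(\cC)\le\delta(m+n)+2\kappa=o(n^2)$.

Conversely, let $\rho<\min\{s,j\}/(j+1)$. We use random subcodes, in the spirit of \cite{gx}. Put $N=\min\{n,\lfloor m/j\rfloor\}$ and $k=N-e-\lceil e/j\rceil$, so that $k/n$ has a positive limit. Let $\cG\subseteq\F_q^{jN\times N}$ be the code of Lemma \ref{lem gx}, padded with zeros to size $m\times n$. We decode with one left interpolation, letting $\cQ_j$ act on the first $jN$ rows. By the lemma, for each error $E$ there is $Q\in\cQ_j$ with $QE=0$ whose kernel $\mathcal K_E$ in $\cG$ has dimension at most $kN(j-1)$.

Let $\cC$ be the kernel of a uniformly random linear map from $\cG$ to $\F_q^{c}$, where $c=kN(j-1)+\lceil kN/2\rceil$. Then $\dim(\cC)\ge\lfloor kN/2\rfloor$. A union bound over independent $\lambda$-tuples in $\mathcal K_E$ gives
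$$\Pr[\dim(\cC\cap\mathcal K_E)\ge\lambda]\le q^{-\lambda kN/2}.$$
There are at most $q^{mn}$ errors. Hence some $\cC$ has cost at most $2mn/(kN)=O(1)$, and its rate is bounded away from zero.
\end{proof}

\section{The packet length needed to approach the Singleton bound}

In this section, we bound how fast the rate can tend to $1-\rho$ as $s$ grows. Without restrictions on the decoder, the gap is of order $1/s$ by \eqref{eq capacity}.

\begin{theorem}[\textbf{Packet length}]\label{th ratio}
For $0<\rho<1/2$ and $s\ge2$, it holds that
$$R_0^*(s,\rho)\le1-\rho-\frac{\rho^{3/2}}{4\sqrt s}\qquad\text{and}\qquad R^*(s,\rho)\le1-\rho-\frac{\rho^2\ln s}{2s}.$$
\end{theorem}

For fixed $\rho$, the first bound shows that the ratio $s=\Theta(\varepsilon^{-2})$ of the guess-free decoder in \cite{gwx} has optimal order. The second gives $s=\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ for all interpolation decoders. We first deal with the row spaces.

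\begin{lemma}\label{lem rows}
Let $3\le e\le n/2$ and $u\ge1$. Let $\cD=\cD(\cU,\F_q^n)$ satisfy $d_R(\cD)>e$ and $\dim(\cD)\ge(n-e)u-eu/3$. Then $\F_q^n$ is the closure for $\cD$ of at most $e$ vectors.
\end{lemma}
\begin{proof}
The code $\cD$ is nonzero, and $d_R(\cD)\le e+1+e/3$ by \eqref{eq singleton}. By Lemma \ref{lem grow}, some set of at most $e/3+1$ vectors has a closure $\cL'$ with $w'>e$. Let $\Delta=n-w'$. Applying \eqref{eq singleton} to $\cD(\cU,\cL')$ and to the quotient of $\cD$ by $\cL'$, we get
$$\dim(\cD)\le u(w'-e)+u(\Delta-e)^+=(n-e)u-u\min\{\Delta,e\}.$$
So $\Delta\le e/3$, and at most $2e/3+1\le e$ vectors suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th ratio}]
Take a sequence of codes with $\kappa=o(n^2)$, and let $n$ be large. In particular, $n\ge2e$ and $m\ge4e$. For $\cU\subseteq\F_q^m$, define
$$\theta(\cU)=(n-e)u-\dim(\cC^*(\cU,\F_q^n)),$$
which is nonnegative by \eqref{eq singleton}. Write $\theta_0=\theta(\F_q^m)$. If the rates tend to $R$, then $\theta_0/(mn)\to1-\rho-R$. We prove the two bounds separately.

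1) Suppose that the decoders are guess-free and that $R$ exceeds the first bound. Then $\theta_0\le e\sqrt{em}/4$. Let $\cU'$ be closed for $\cC^*$, with $u'<\sqrt{em}\le m/2$. By \eqref{eq exact} and $\theta(\cU')\ge0$,
$$\dim(\cC^*/\cU')\ge(n-e)(m-u')-\theta_0>0 .$$
Hence $d_R(\cC^*/\cU')\le e+1+2\theta_0/m$ by \eqref{eq singleton}. Lemma \ref{lem grow} then enlarges the closure by more than $e$ dimensions using at most $1+2\theta_0/m$ vectors. Starting from $\{0\}$, we reach a closed subspace $\cU=\cl_{\cC^*}(\cA)$ with $u\ge\sqrt{em}$ in at most $\sqrt{m/e}+1\le\frac32\sqrt{m/e}$ steps. Thus
$$\dim(\cA)\le\frac32\sqrt{\frac me}\left(1+\frac{2\theta_0}{m}\right)\le\frac{3e}4+O(1)\le e .$$

Let $\cD=\cC^*(\cU,\F_q^n)$. We check that also $\cl_\cD(\cA)=\cU$. A matrix of $\cC^*$ that has rank at most $e$ modulo $\cl_\cD(\cA)\subseteq\cU$ has rank at most $e$ modulo $\cU$, and so it lies in $\cD$. Hence $\cl_\cD(\cA)$ is closed for $\cC^*$, and it equals $\cU$.

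Since $\cU$ is closed for $\cC^*$, we have $\dim(\cC^*/\cU)\le(n-e)(m-u)$. This means that $\theta(\cU)\le\theta_0\le eu/4$. So Lemma \ref{lem rows} applies to $\cD$, and Proposition \ref{prop key} gives $\dim(\cD)\le\kappa=o(n^2)$. However, $\dim(\cD)\ge3eu/4$ and $u\ge2e$, which is a contradiction.

2) Suppose that $R$ exceeds the second bound. Define $G(x)=\frac{e^2}{2}\ln(x/n)$ for $x\ge n$, and $G(x)=0$ for $x<n$. Then $\theta_0<G(m)$. Choose $\cU$ minimizing $\theta(\cU)-G(u)$. The minimum is negative, so $u>n$. As $\ln x\le0.37x$ and $e\le n/2$, we have $\theta(\cU)<G(u)\le0.093\,eu$. Let $\cD$ be given by Proposition \ref{prop key} for $(\cU,\F_q^n)$. Then
\begin{equation}\label{eq D large}
\dim(\cD)\ge(n-e)u-eu/10>\kappa ,
\end{equation}
and Lemma \ref{lem rows} applies. To reach a contradiction, it remains to show that $\cU$ is the closure for $\cD$ of at most $e$ vectors.

For $0<x<u$, let $h(x)=\ln(u/x)/(u-x)$, which is the mean value of $1/y$ for $y\in[x,u]$. Then $h$ is decreasing, $h(x)\le1/x$, and $\int_0^uh(x)\,dx=\pi^2/6$. Let $\cU'\subseteq\cU$ be closed for $\cD$, with $u'>e$ and $\Delta=u-u'>\delta$. By minimality,
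$$\theta(\cU)-\theta(\cU')\le G(u)-G(u')\le\tfrac{e^2}{2}\,\Delta\,h(u').$$
Using \eqref{eq exact} and $\kappa<\Delta\delta$, we obtain
$$\dim(\cD/\cU')\ge\Delta\left(n-e-\tfrac{e^2}{2}h(u')-\delta\right).$$
This is positive, because $\frac{e^2}{2}h(u')\le e/2$. By \eqref{eq singleton} and Lemma \ref{lem grow}, at most $1+\frac{e^2}{2}h(u')+\delta$ further vectors enlarge the closure by more than $e$ dimensions. For the first step, from $\{0\}$, at most $e/10+1$ vectors do so by \eqref{eq D large}.

We obtain closures of dimensions $0=u_0<u_1<\cdots<u_J$, where $u_i-u_{i-1}>e$ and $u-u_J\le\delta$. In particular $J\le m/e=O(1)$. Since $h$ is decreasing, $e\,h(u_i)\le\int_{u_{i-1}}^{u_i}h(x)\,dx$ for $1\le i<J$. Adding $u-u_J$ last vectors, we see that $\cU$ is the closure of at most
$$\frac e{10}+\frac{e^2}{2}\sum_{i=1}^{J-1}h(u_i)+J(\delta+1)\le\left(\frac1{10}+\frac{\pi^2}{12}\right)e+o(n)<e$$
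vectors, as required.
\end{proof}

\section{Key equations for random errors}

The previous theorems concern steps that are valid for every error. In this section, we consider linear key equations that only need to work for random errors, and we show that half the minimum distance is again the limit for square codes close to the Singleton bound.

\begin{definition}[\textbf{Key equations}]
Let $\mathbb K$ be any extension field of $\F_q$. A key equation of width $r$ for $\cC\subseteq\F_q^{n\times n}$ is a map
$$\Phi(X)=\sum_{j=1}^rA_jXB_j,\qquad A_j\in\mathbb K^{a\times n},\quad B_j\in\mathbb K^{n\times b},$$
that vanishes on $\cC$. The numbers $r$, $a$ and $b$ are arbitrary.
\end{definition}

For $P\in\F_q^{n\times i}$ and $M\in\F_q^{i\times n}$, let $A(P)$ be the block row formed by the matrices $A_jP$, and let $B(M)$ be the block column formed by the matrices $MB_j$. Then $\Phi(PM)=A(P)B(M)$. For uniformly random $P$ and $M$, define
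$$\alpha(i)=\tfrac1r\,\E\Rk(A(P))\le i,\qquad\beta(i)=\tfrac1r\,\E\Rk(B(M))\le i .$$

If $Y=X+PM$ with $X\in\cC$ and $i=e$, then the receiver knows $\Phi(Y)=A(P)B(M)$. It looks for \emph{locators}, that is, vectors $\xi$ with $\xi A(P)=0$, since these give equations for the column space of the error. All solutions of $\xi\Phi(Y)=0$ are locators when $B(M)$ has full rank $re$. So one wants $\beta(e)$ to be close to $e$, while $\alpha$ is still growing at $e$.

\begin{theorem}[\textbf{Random errors}]\label{th random}
Let $\cC\subseteq\F_q^{n\times n}$ have dimension $k\ge n$ and minimum distance $d$. Put $d^*=n-\lfloor k/n\rfloor+1$, $g=d^*-d+1\geq1$ and $\eta=12\sqrt{ng}+17$. For every key equation for $\cC$ and every $0\le e\le d^*$, it holds that
\begin{equation}\label{eq random}
\alpha(d^*)-\alpha(d^*-e)\le e-\beta(e)+\eta .
\end{equation}
In particular, $\E\Rk(\Phi(PM))\le r(d^*+\eta)/2$ for uniformly random $P\in\F_q^{n\times e}$ and $M\in\F_q^{e\times n}$.
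\end{theorem}
\begin{proof}
We construct a random codeword of rank at most $d^*$ whose two factors are both close to uniform. Let $M$ be uniform among the $d^*\times n$ matrices of full rank. The space $\{P\in\F_q^{n\times d^*}\mid PM\in\cC\}$ has dimension at least $nd^*-(n^2-k)\ge n$. Let $P$ be a uniform nonzero element of it.

Fix $P_0$ of rank $i>0$. Then $P_0M$ is uniform among the matrices with column space $\Col(P_0)$, of which there are at least $q^{ni}/4$. None of them lies in $\cC$ if $i<d$, and at most $q^{n(i-d+1)}$ do otherwise, by \eqref{eq singleton}. Hence
$$\Pr[P=P_0]\le\Pr[P_0M\in\cC]\le4q^{-n(d-1)}\le q^{ng+2-nd^*}.$$
Since $ng+2+d^*\le4ng$, Lemma \ref{lem coupling} in the Appendix couples $P$ with a uniform matrix $P'$ such that $\E\Rk(P-P')\le6\sqrt{ng}+8$. We may also couple $M$ with a uniform matrix $M'$ such that $\E\Rk(M-M')\le1$. To do so, go through the rows of $M'$, and replace each row lying in the span of the rows already chosen by a uniform vector outside that span. The expected number of replacements is $\sum_{i=0}^{d^*-1}q^{i-n}<1$.

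Let $P_1$ consist of the first $e$ columns of $P$ and $P_2$ of the others, and split the rows of $M$ in the same way. Since $PM\in\cC$,
$$A(P_1)B(M_1)+A(P_2)B(M_2)=0 .$$
Modulo the column space of $A(P_2)$, the product $A(P_1)B(M_1)$ vanishes, and its inner dimension is $re$. Therefore
$$\Rk(A(P))-\Rk(A(P_2))+\Rk(B(M_1))\le re .$$
Replacing $P$ by $P'$ changes each of the first two ranks by at most $r\Rk(P-P')$. Replacing $M$ by $M'$ changes the third by at most $r\Rk(M-M')$. Taking expectations gives \eqref{eq random}.

The case $e=d^*$ reads $\alpha(d^*)+\beta(d^*)\le d^*+\eta$. The last claim follows, because $\Rk(\Phi(PM))\le\frac12(\Rk(A(P))+\Rk(B(M)))$ and both $\alpha$ and $\beta$ are nondecreasing.
\end{proof}

Assume that $g=o(n)$, as is the case for maximum rank distance codes and their subcodes of codimension $o(n^2)$. The function $\alpha$ is concave, since the rank is submodular and the columns of $P$ are exchangeable. For $d^*/2\le e\le d^*$, we then get from \eqref{eq random} that
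$$\alpha(n)-\alpha(e)\le\frac ne\,\big(e-\beta(e)+\eta\big).$$
So if $e$ is proportional to $n$ and $\beta(e)=e-o(n)$, the locators of a random error exceed those common to all matrices by only $o(rn)$ dimensions on average. Some hypothesis on $g$ is necessary. The matrices with a zero corner block have a key equation of width $1$ that violates \eqref{eq random}, and this is the basis of the error trapping in \cite{skk}.

\section{Conclusion and open problems}

We have shown that three parameters at which the published list decoders stop, namely the radius $(1-R)/2$ for square matrices, the ratio $3/2$ and the ratio $\Theta(\varepsilon^{-2})$, appear as exact limits of interpolation, the last one for guess-free decoders. Since these limits hold for all linear codes, passing them requires leaving the model of Definition \ref{def decoder} or, in the last case, guessing between rounds. We leave the following problems open.

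1) Decide whether Theorem \ref{th square} extends to the decoders listed in Remark \ref{rem scope}, or use such a decoder to go beyond $(1-R)/2$ on square matrices.

2) Construct explicit square codes of positive rate with polynomial lists beyond $(1-R)/2$, even without an efficient decoder.

3) Determine $R^*(s,\rho)$ and $R_0^*(s,\rho)$ exactly for $s>1$.

\appendix[A coupling lemma for the rank metric]

The proof below combines Marton's coordinate-by-coordinate coupling \cite{marton} with the argument of the leftover hash lemma \cite{ill}.

\begin{lemma}\label{lem coupling}
Let $P$ be a random matrix in $\F_q^{n\times v}$ that takes each value with probability at most $q^{D-nv}$, and let $\tau=\lceil\sqrt{D+v}\,\rceil$. Then $P$ can be coupled with a uniform matrix $P'$ so that $\E\Rk(P-P')\le3\tau+5$.
\end{lemma}
\begin{proof}
We may assume that $2\tau<n$. Let $p_i$ be the conditional distribution of the $i$-th column $P_i$ given the previous columns, and let $Z_i=\log_q(q^np_i(P_i))$. By hypothesis, $\sum_iZ_i\le D$. Since $y\log_q(1/y)\le1$ for $0<y\le1$, we have $\E(-Z_i)^+\le1$. Hence $\sum_i\E Z_i^+\le D+v$, and Markov's inequality gives
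\begin{equation}\label{eq markov}
\sum_{i=1}^v\Pr[Z_i>\tau]\le(D+v)/\tau\le\tau .
\end{equation}

Let $H:\F_q^n\to\F_q^{n-2\tau}$ be a uniform surjective linear map, independent of $P$, and let $N=q^{n-2\tau}$. Fix the first $i-1$ columns. Let $p$ be the restriction of $p_i$ to the points of probability at most $q^{\tau-n}$, let $\mu$ be its total mass, and let $Hp$ be its image under $H$. Two distinct points have the same image with probability at most $1/N$, so
$$\E_H\|Hp-\mu/N\|_2^2\le\|p\|_2^2\le q^{\tau-n}.$$
By the Cauchy--Schwarz inequality, $\E_H\|Hp-\mu/N\|_1\le q^{-\tau/2}$. Thus the total variation distance between $Hp_i$ and the uniform distribution is at most $1-\mu+q^{-\tau/2}$ on average over $H$. The mean of $1-\mu$ is $\Pr[Z_i>\tau]$.

Given $H$, draw pairs $(P_i,V_i)$ in order so that, conditionally on the past, $P_i$ has distribution $p_i$, the vector $V_i\in\F_q^{n-2\tau}$ is uniform, and $\Pr[HP_i\ne V_i]$ equals that total variation distance. Then $V=(V_1,\ldots,V_v)$ is uniform given $H$. By \eqref{eq markov} and $v\le\tau^2$,
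$$\E\Rk(HP-V)\le\tau+vq^{-\tau/2}\le\tau+\tau^22^{-\tau/2}\le\tau+5 .$$
Finally, let $P'$ be a uniform solution of $HP'=V$. Then $P'$ is uniform, and $\Rk(P-P')\le2\tau+\Rk(HP-V)$.
\end{proof}

\end{document}
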